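\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,left=22mm,right=22mm,top=35mm,bottom=37mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\eps}{\varepsilon}
\newcommand{\pairing}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\Lip}{\mathrm{lip}}
\DeclareMathOperator{\spt}{sp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Rio inequality of every order in every dimension]{The Rio inequality between Zolotarev and Wasserstein distances of every order in every dimension}
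\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bo{\l}botowski and Bouchitt\'e proved that $W_2^2\le 4Z_2$ on $\Rd$. We establish the inequality $W_r^r\le C(r,d)\,Z_r$ for every real order $r\ge1$ and every dimension $d$, and we find the optimal growth of the constant in both parameters: up to universal factors, $C(r,d)^{1/r}$ equals $r\,(1+d/r)^{(1/2-1/r)_+}$. In particular, a dimension-free inequality holds if and only if $r\le2$. On the real line we compute the best constant for all integer orders and for $1<r\le 2$.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Probability metrics, Optimal transport, Wasserstein distance, Zolotarev distance, Rio inequality, Ilmanen lemma, Perfect splines.

\noindent\textbf{2020 Mathematics Subject Classification:} 26D10, 41A44, 49Q22, 60E15.

\section{Introduction}

Two probability measures can be compared by coupling them, or by integrating smooth functions against their difference. Couplings carry more geometric information, while smooth functions are much easier to handle when independent variables are added. Inequalities that pass from the second point of view to the first are therefore a basic tool in limit theorems.

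Let $r\ge1$ and let $\mu,\nu$ belong to $\PP_r(\Rd)$, the set of probabilities with finite $r$-th moment. The first point of view leads to the Wasserstein distance,
\begin{equation*}
W_r(\mu,\nu)=\left(\inf\left\{\iint|x-y|^r\,\gamma(dxdy)\ :\ \gamma\in\Gamma(\mu,\nu)\right\}\right)^{\frac1r},
\end{equation*}
where $\Gamma(\mu,\nu)$ is the set of couplings of $\mu$ and $\nu$. The second leads to the ideal metric of V.M.~Zolotarev \cite{zolotarev}. Writing $r=m+\alpha$ with an integer $m$ and $\alpha\in(0,1]$, it is given by,
\begin{equation*}
Z_r(\mu,\nu)=\sup\left\{\int u\,d(\nu-\mu)\ :\ u\in C^m(\Rd),\ [u]_r\le1\right\},\qquad
[u]_r:=\sup_{x\ne y}\frac{\norm{D^mu(x)-D^mu(y)}}{|x-y|^\alpha},
\end{equation*}
where $\norm{\cdot}$ is the operator norm. It is finite exactly when the mixed moments of $\mu$ and $\nu$ agree up to order $m$. Our subject is the least constant $C(r,d)\in(0,+\infty]$ such that,
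\begin{equation}\label{rio}
W_r^r(\mu,\nu)\le C(r,d)\,Z_r(\mu,\nu)\qquad\forall\,\mu,\nu\in\PP_r(\Rd).
\end{equation}

The Kantorovich-Rubinstein theorem gives $C(1,d)=1$. E.~Rio \cite{rio1998,rio2009} proved that $C(r,1)$ is finite for every $r$, with explicit bounds for some orders; see also \cite{bobkov}. His argument uses the order structure of the line. In higher dimensions, the two metrics were known to be topologically equivalent once the lower moments are fixed \cite{belili}. K.~Bo{\l}botowski and G.~Bouchitt\'e \cite{BB} then proved that $C(2,d)=4$ for all $d$, by means of their duality theory for the Hessian \cite{BBdual}, which is specific to $r=2$.

Very recently, A.~Zighem \cite[Theorem 1.3]{zighem} bounded $W_r^r(\mu,\nu)$, for measures on a ball, by the norm of $\mu-\nu$ in the Besov space $B^{-r}_{1,1}$. For non-integer $r$ the dual of this space is a H\"older space, so the finiteness of $C(r,d)$ can be derived from his estimate, with a constant coming from equivalences of norms that depend on $r$ and $d$. For integer $r$ the dual is a Zygmund class, which is strictly larger than $C^{r-1,1}$, and \eqref{rio} does not follow in this way.

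In this paper we prove \eqref{rio} for all orders, and we determine how the constant grows in $r$ and $d$ simultaneously (see Theorem \ref{main}),
\begin{equation}\label{intro-main}
\Big(\frac r{40}\Big)^r\Big(1+\frac dr\Big)^{(\frac r2-1)_+}\ \le\ C(r,d)\ \le\ (800\,r)^r\Big(1+\frac dr\Big)^{(\frac r2-1)_+}\qquad\forall\,r\ge1,\ d\ge1 .
\end{equation}
Thus the order $2$ treated in \cite{BB} is the last one for which the inequality is dimension-free. For instance, $C(3,d)$ is of order $\sqrt d$. In the dimension-free range we obtain the more precise bounds,
\begin{equation*}
2r\le C(r,d)\le\frac{2^{3-r}\,r^{r/2}}{(r-1)^{(r-1)/2}}\le\frac8{\sqrt3}\qquad(1<r\le2),
\end{equation*}
which give back $C(2,d)=4$. On the real line we find exact values (see Theorem \ref{line}),
\begin{equation*}
C(r,1)=2r\quad(1<r\le2),\qquad\qquad C(r,1)=4^{r-1}(r-1)!\quad(r=1,2,3,\dots).
\end{equation*}
The exact value of $C(r,d)$ in the remaining cases is not determined here.

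The method consists in turning a pair of Kantorovich potentials into a single smooth test function. For $r\le2$ this is done by an insertion lemma of Ilmanen type. For $r>2$ we smooth an intermediate potential, one level set at a time, at a scale given by the local transport length. The first two derivatives cost nothing in terms of the dimension, and each further one costs a factor of order $\sqrt{r(r+d)}$.

\medskip
Let us mention an application to the Central Limit Theorem. If $X_1,\dots,X_N$ are independent centred vectors in $\Rd$ and $2<r\le3$, then their sum can be coupled with a Gaussian vector $G$ of the same mean and covariance so that,
\begin{equation}\label{intro-clt}
\E\Big|\sum_iX_i-G\Big|^r\le c\,d^{\frac r2-1}\sum_i\E|X_i|^r .
\end{equation}
Here $c$ is universal and the power of $d$ is optimal (see Corollary \ref{sums}). For $d=1$ such a bound goes back to Sakhanenko \cite{sakhanenko}. For $r=3$, Markov's inequality turns \eqref{intro-clt} into a version of the Yurinskii coupling with the factor $\sqrt d$, in place of the factor $d$ of the classical statement \cite[Chapter 10]{pollard}. We refer to \cite{CMU,FKS} for recent developments on that coupling.

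\medskip
The paper is organized as follows. Section 2 contains the insertion and smoothing lemmas. In Section 3 we prove \eqref{intro-main}. Section 4 is devoted to the exact constants on the line, and Section 5 to upper bounds on $Z_r$ and to \eqref{intro-clt}.

\subsection*{Notations}
\begin{itemize}[leftmargin=1.2\parindent]
\item Throughout, $m=\lceil r\rceil-1$ and $\alpha=r-m$. We write $t_+=\max(t,0)$.
\item For real $t\ge0$ we set $t!=\int_0^\infty s^te^{-s}ds$. Then $t!\ge(t/e)^t$, and $t!\le1$ for $t\in[0,1]$.
\item $B(z,s)$ is the open Euclidean ball, $\chi_A$ is the characteristic function of a set $A$, and $d_A=\dist(\cdot,A)$, with $d_\emptyset=+\infty$. The support of a measure $\gamma$ is $\spt\gamma$.
\item $\partial_e$ is the derivative along a unit vector $e$. By Banach's theorem on symmetric multilinear forms \cite{banach}, $\norm{D^ku(z)}=\sup_{|e|=1}|\partial_e^ku(z)|$.
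\end{itemize}

\section{Preliminary results}

We begin with three standard properties of the Zolotarev distance.

\begin{lemma}\label{basic}
Let $r\ge1$, and let all the measures below have finite $r$-th moments.
\begin{enumerate}[label=$(\roman*)$]
\item If the mixed moments of $\mu,\nu$ agree up to order $m$, then $Z_r(\mu,\nu)\le\frac1{r!}\int|x|^r\,d(\mu+\nu)$.
\item $Z_r(\mu_1*\dots*\mu_N,\nu_1*\dots*\nu_N)\le\sum_iZ_r(\mu_i,\nu_i)$, and the same holds for product measures in place of convolutions.
\item $C(r,d)$ is non-decreasing in $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $[u]_r\le1$, then $u$ differs from its Taylor polynomial of degree $m$ at the origin by at most $\frac{\alpha!}{r!}|x|^r$. This gives $(i)$. The seminorm $[\cdot]_r$ does not increase under translations or under restrictions to affine subspaces. Replacing one factor at a time we get $(ii)$, and embedding $\Rd$ in $\R^{d+1}$ we get $(iii)$.
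\end{proof}

\subsection{Kantorovich potentials}
By an \emph{$r$-pair} we mean two functions $g:X\to\R$ and $f:Y\to\R$, defined on non-empty subsets of $\Rd$, such that,
\begin{equation*}
f(y)-g(x)\le|x-y|^r\qquad\forall\,(x,y)\in X\times Y.
\end{equation*}
We use the following classical fact \cite[Section 1.6]{santambrogio}. If $\mu,\nu\in\PP_r(\Rd)$, then there are an optimal plan $\gamma$ for $W_r(\mu,\nu)$ and an $r$-pair, defined on the two projections of $\spt\gamma$, such that,
\begin{equation}\label{tight}
f(y)-g(x)=|x-y|^r\qquad\forall\,(x,y)\in\spt\gamma.
\end{equation}
With any $r$-pair we associate two functions on $\Rd$,
\begin{equation}\label{envelopes}
\un w(z):=\sup_{y\in Y}\big\{f(y)-2^{r-1}|z-y|^r\big\},\qquad
\ov w(z):=\inf_{x\in X}\big\{g(x)+2^{r-1}|z-x|^r\big\}.
\end{equation}
Since $|x-y|^r\le2^{r-1}(|z-x|^r+|z-y|^r)$, we have,
\begin{equation}\label{order}
\un w\le\ov w\ \text{ on }\Rd,\qquad f\le\un w\ \text{ on }Y,\qquad\ov w\le g\ \text{ on }X.
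\end{equation}
In particular, $\un w$ and $\ov w$ are bounded on bounded sets.

\subsection{The insertion lemma}
In this subsection $1<r\le2$, so that $\alpha=r-1$. The map $J(a)=|a|^{\alpha-1}a$, with $J(0)=0$, satisfies,
\begin{equation}\label{J}
|J(a)-J(b)|\le2^{1-\alpha}|a-b|^\alpha .
\end{equation}
Indeed, fix $s=|a|$ and $t=|b|$. As functions of $\pairing{a,b}$, the square of the left hand side is affine and the square of the right hand side is concave. It is thus enough to consider collinear vectors, for which \eqref{J} follows from $|s^\alpha-t^\alpha|\le|s-t|^\alpha$ and $s^\alpha+t^\alpha\le2^{1-\alpha}(s+t)^\alpha$.

For $r=2$ the next statement is a form of Ilmanen's lemma, closely related to the Lasry-Lions regularization; see \cite{bernard,FZ}. H\"older versions and the envelope argument used below are due to Kry\v stof \cite{krystof} and to Azagra and Mudarra \cite{AM}. We include the proof because we need the constant.

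\begin{lemma}\label{insertion}
Let $1<r\le2$. For every $r$-pair there exists $u\in C^1(\Rd)$ such that $u\le g$ on $X$, $u\ge f$ on $Y$, and,
\begin{equation*}
[u]_r\le L_r:=\frac{2^{3-r}\,r^{r/2}}{(r-1)^{(r-1)/2}}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the class of functions $v:\Rd\to\R$ such that,
\begin{equation*}
v(z)\le\E\,v(z+H)+2\,\E|H|^r
\end{equation*}
for every $z$ and every centred random vector $H$ taking finitely many values. This class is stable under translations, addition of constants, convex combinations, and pointwise suprema that are finite everywhere. Integrating \eqref{J} along a segment gives,
\begin{equation*}
|a+h|^r\le|a|^r+r\pairing{J(a),h}+2^{2-r}|h|^r .
\end{equation*}
Hence $-2^{r-1}|\cdot|^r\in\mathcal S$, and therefore $\un w\in\mathcal S$ and $-\ov w\in\mathcal S$.

Set $u:=\sup\{v\in\mathcal S:v\le\ov w\}$. Then $u\in\mathcal S$ and $\un w\le u\le\ov w$, so $u\le g$ and $u\ge f$ by \eqref{order}. For any $H$ as above, the function $v=\E\,u(\cdot+H)-2\,\E|H|^r$ belongs to $\mathcal S$, and,
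\begin{equation*}
v\le\E\,\ov w(\cdot+H)-2\,\E|H|^r\le\ov w .
\end{equation*}
Thus $v\le u$, which means that $-u\in\mathcal S$ as well.

Fix $z$. Since $u\in\mathcal S$, the convex envelope of $h\mapsto u(z+h)-u(z)+2|h|^r$ vanishes at the origin. It is therefore finite everywhere and has a subgradient $p$ at the origin. Arguing in the same way with $-u$, we find $p'$ such that,
\begin{equation*}
\pairing{p,h}-2|h|^r\le u(z+h)-u(z)\le\pairing{p',h}+2|h|^r\qquad\forall\,h\in\Rd.
\end{equation*}
As $r>1$, it follows that $u$ is differentiable at $z$, with $p=p'=\nabla u(z)$.

Now let $a\neq b$, let $T_a,T_b$ be the affine tangent functions of $u$ at these points, and put $c=\frac{a+b}2$. By the concavity of $t\mapsto t^{r/2}$,
\begin{equation*}
|T_a(z)-T_b(z)|\le2|z-a|^r+2|z-b|^r\le4\Big(|z-c|^2+\tfrac14|a-b|^2\Big)^{r/2}.
\end{equation*}
Evaluating at $z=c\pm te$ with $|e|=1$ and subtracting, we get for every $t>0$,
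\begin{equation*}
t\,|\nabla u(a)-\nabla u(b)|\le4\Big(t^2+\tfrac14|a-b|^2\Big)^{r/2}.
\end{equation*}
The choice $t=|a-b|/(2\sqrt{r-1})$ yields $[u]_r\le L_r$.
\end{proof}

\subsection{Smoothing at a variable scale}
In this subsection we fix an integer $n\ge2$ and we put,
\begin{equation*}
\Lambda:=\sqrt{3n(n+d)}.
\end{equation*}

\begin{lemma}\label{kernel}
There is a probability density $\kappa\in C^n(\Rd)$, supported in the closed unit ball, such that $\norm{\partial_e^k\kappa}_{L^1}\le\Lambda^k$ for all $0\le k\le n$ and all unit vectors $e$.
\end{lemma}

\begin{proof}
Put $N=n+d$, $q(x)=1-|x|^2$ and $I_j=\int q^j$, all integrals being taken over the unit ball. We choose $\kappa=q_+^N/I_N$. By rotation invariance we may assume that $\partial_e=\partial_1$.

In the ball we have $\partial_1^kq^N=q^{N-k}P_k$, where $P_0=1$ and $P_{k+1}=q\,\partial_1P_k-2(N-k)x_1P_k$. By induction, $P_k$ is a polynomial of degree $k$ in $x_1$ with leading coefficient $(-1)^k\prod_{i=0}^{k-1}(2N-i)$. Since $k<N$, we can integrate by parts $k$ times without boundary terms,
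\begin{equation*}
\int q^{N-k}P_k^2=\int P_k\,\partial_1^kq^N=(-1)^k\int q^N\partial_1^kP_k\le k!\,(2N)^kI_N\le(2nN)^kI_N .
\end{equation*}
Next, integrating the identity $\mathrm{div}(x\,q^j)=(d+2j)q^j-2jq^{j-1}$ gives $I_{j-1}/I_j=1+\frac d{2j}\le\frac32$ for $j\ge d$. Hence $I_{N-k}\le(3/2)^kI_N$. By the Cauchy-Schwarz inequality,
\begin{equation*}
\Big(\int|\partial_1^kq^N|\Big)^2\le I_{N-k}\int q^{N-k}P_k^2\le(3nN)^kI_N^2 .\qedhere
\end{equation*}
\end{proof}

Convolving a characteristic function with $\kappa$ would cost a factor $\Lambda$ for each derivative. Lemma \ref{insertion} allows us to save the first two factors.

\begin{lemma}\label{cutoff}
Let $\delta:\Rd\to(0,+\infty)$ be $1$-Lipschitz and let $A\subset\Rd$ be any set. There exists $\Theta_A\in C^n(\Rd;[0,1])$ which equals $1$ near every point of $A$, vanishes near every point $z$ such that $d_A(z)\ge\delta(z)$, and satisfies,
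\begin{equation*}
\norm{D^k\Theta_A(z)}\le\Lambda^{(k-2)_+}\Big(\frac{50}{\delta(z)}\Big)^k\qquad\forall\,z\in\Rd,\ \ 1\le k\le n.
\end{equation*}
\end{lemma}

\begin{proof}
\textbf{Step 1} [\emph{constant scale}]. Let $s>0$ and $\ell=2s/5$. The functions,
\begin{equation*}
f=\ell^2\chi_{\{d_A\le3s/10\}},\qquad g=\ell^2\chi_{\{d_A<7s/10\}}
\end{equation*}
form a $2$-pair with $X=Y=\Rd$. Since $L_2=4$, Lemma \ref{insertion} provides $\theta$ with $f\le\ell^2\theta\le g$ and $\Lip(\nabla\theta)\le(5/s)^2$. As $0\le\theta\le1$, Taylor's formula at $z\pm te$ gives $2t|\nabla\theta(z)|\le1+(5t/s)^2$. Taking $t=s/5$, we find that $|\nabla\theta|\le5/s$.

Let $\theta_{A,s}$ be the convolution of $\theta$ with the density $\kappa$ rescaled to the ball of radius $s/5$. It belongs to $C^n(\Rd;[0,1])$, it equals $1$ on $\{d_A\le s/10\}$, and it vanishes on $\{d_A\ge9s/10\}$. Letting up to two derivatives fall on $\theta$ and the remaining ones on the kernel, we obtain,
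\begin{equation}\label{theta}
|\partial_e^k\theta_{A,s}|\le\Lambda^{(k-2)_+}(5/s)^k\qquad(0\le k\le n).
\end{equation}

\textbf{Step 2} [\emph{gluing the scales}]. For $j\in\mathbb Z$ let $E_j=\{\delta\ge2^{j+1}\}$ and $\psi_j=\theta_{E_j,2^j}$. Then $\psi_j=1$ near $E_j$. Since $\delta$ is $1$-Lipschitz, $\psi_j=0$ near $\{\delta\le2^j\}$. Set,
\begin{equation*}
\Theta^j:=\psi_j\,\theta_{A,2^j}+(1-\psi_j)\,\theta_{A,2^{j-1}},\qquad\Theta_A:=\Theta^j\ \text{ on }\{2^j\le\delta<2^{j+1}\}.
\end{equation*}
Near a point where $\delta=2^j$, both $\Theta^j$ and $\Theta^{j-1}$ are equal to $\theta_{A,2^{j-1}}$. Hence $\Theta_A$ coincides with $\Theta^j$ near every point of $\{2^j\le\delta<2^{j+1}\}$. It follows that $\Theta_A\in C^n(\Rd;[0,1])$ and that it takes the values $1$ and $0$ where required. Finally, by \eqref{theta}, the Leibniz rule, and the inequality $(i-2)_++(k-i-2)_+\le(k-2)_+$,
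\begin{equation*}
|\partial_e^k\Theta^j|\le\Lambda^{(k-2)_+}\,\frac{10^k+15^k}{2^{jk}}\le\Lambda^{(k-2)_+}\Big(\frac{50}{2^{j+1}}\Big)^k\qquad(1\le k\le n).\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{smoothing}
Let $\delta$ be as above, let $\tau>0$, and let $w:\Rd\to\R$ be bounded on bounded sets. Put $M(z):=\sup_{B(z,\delta(z))}w$. There exists $u\in C^n(\Rd)$ such that $w-\tau\le u\le M$ and,
\begin{equation*}
\norm{D^ku(z)}\le\big(M(z)-w(z)+\tau\big)\,\Lambda^{(k-2)_+}\Big(\frac{50}{\delta(z)}\Big)^k\qquad\forall\,z\in\Rd,\ \ 1\le k\le n.
\end{equation*}
\end{lemma}

\begin{proof}
For $l\in\mathbb Z$, let $\Theta_l$ be the function given by Lemma \ref{cutoff} for the set $\{w\ge l\tau\}$. Define,
\begin{equation*}
u:=\tau\sum_{l\ge1}\Theta_l-\tau\sum_{l\le0}(1-\Theta_l).
\end{equation*}
We have $\Theta_l=1$ near $z$ if $l\tau\le w(z)$, and $\Theta_l=0$ near $z$ if $l\tau>M(z)$. On a bounded set only finitely many terms are non-zero, so $u\in C^n(\Rd)$. Moreover,
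\begin{equation*}
\tau\lfloor w(z)/\tau\rfloor\le u(z)\le\tau\lfloor M(z)/\tau\rfloor .
\end{equation*}
Only the indices with $w(z)<l\tau\le M(z)$ contribute to $D^ku(z)$, and there are at most $1+(M(z)-w(z))/\tau$ of them.
\end{proof}

\section{The lower bound inequality}

We can now bound $Z_r$ from below by $W_r^r$ for every order and in every dimension.

\begin{theorem}\label{main}
For every real $r\ge1$ and every $d\ge1$, the best constant in \eqref{rio} satisfies,
\begin{equation}\label{main-bounds}
\Big(\frac r{40}\Big)^r\Big(1+\frac dr\Big)^{(\frac r2-1)_+}\ \le\ C(r,d)\ \le\ (800\,r)^r\Big(1+\frac dr\Big)^{(\frac r2-1)_+}.
\end{equation}
Moreover, for $1<r\le2$,
\begin{equation}\label{small-r}
2r\ \le\ C(r,d)\ \le\ \frac{2^{3-r}\,r^{r/2}}{(r-1)^{(r-1)/2}}\ \le\ \frac8{\sqrt3}.
\end{equation}
\end{theorem}

No attempt has been made to optimize the numbers $40$ and $800$. The lower estimates of $C(r,d)$ are proved in Examples \ref{alternating}, \ref{lagrange} and \ref{cube} below.

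\begin{proof}[Proof of the upper estimates of $C(r,d)$]
Since $C(1,d)=1$, we assume that $r>1$. Let $\mu,\nu\in\PP_r(\Rd)$, and take an optimal plan $\gamma$ and an $r$-pair satisfying \eqref{tight}.

\medskip
\textbf{Step 1} [\emph{the case $r\le2$}]. The function $u$ of Lemma \ref{insertion} satisfies $u(y)-u(x)\ge|x-y|^r$ on $\spt\gamma$. Integrating against $\gamma$, we get,
\begin{equation*}
W_r^r(\mu,\nu)\le\int u\,d(\nu-\mu)\le L_r\,Z_r(\mu,\nu).
\end{equation*}
The derivative of $\log L_r$ in $r$ is $\frac12\log\frac r{4(r-1)}$, so $L_r\le L_{4/3}=8/\sqrt3$. This proves the upper estimates in \eqref{small-r} and in \eqref{main-bounds} for $r\le2$.

\medskip
\textbf{Step 2} [\emph{a test function for $r>2$}]. From now on $m\ge2$, and we take $n=m+1$. For $\eps>0$ we introduce the local transport length,
\begin{equation*}
\rho(z):=\eps+\inf_{(x,y)\in\spt\gamma}\max\big(|z-x|,|z-y|\big).
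\end{equation*}
It is positive and $1$-Lipschitz. Let $u$ and $M$ be given by Lemma \ref{smoothing} with,
\begin{equation*}
w=\ov w,\qquad\delta=\rho/2,\qquad\tau=\eps^r/2 .
\end{equation*}
Let $(x,y)\in\spt\gamma$. Then $\rho(x)\le|x-y|+\eps$, so \eqref{envelopes} and \eqref{order} give,
\begin{equation*}
u(x)\le M(x)\le g(x)+2^{r-1}\delta(x)^r\le g(x)+\tfrac12\big(|x-y|+\eps\big)^r,\qquad u(y)\ge f(y)-\tfrac12\eps^r .
\end{equation*}
By \eqref{tight}, it follows that,
\begin{equation}\label{gain}
u(y)-u(x)\ge|x-y|^r-\tfrac12\big(|x-y|+\eps\big)^r-\tfrac12\eps^r\qquad\forall\,(x,y)\in\spt\gamma .
\end{equation}

\medskip
\textbf{Step 3} [\emph{estimating the seminorm}]. Fix $z\in\Rd$, and choose $(x,y)\in\spt\gamma$ such that both $|z-x|$ and $|z-y|$ are at most $\rho(z)$. Since $f(y)\ge g(x)$,
\begin{equation*}
M(z)\le g(x)+2^{r-1}\big(\tfrac32\rho(z)\big)^r,\qquad\ov w(z)\ge\un w(z)\ge g(x)-2^{r-1}\rho(z)^r .
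\end{equation*}
Therefore $M-\ov w+\tau\le\frac12(3^r+2^r+1)\rho^r\le3^r\rho^r$. With $K:=3^r100^m\Lambda^{m-2}$ and $\lambda:=100\Lambda$, Lemma \ref{smoothing} yields,
\begin{equation}\label{two-derivatives}
\norm{D^mu}\le K\rho^\alpha,\qquad\norm{D^{m+1}u}\le K\lambda\,\rho^{\alpha-1}.
\end{equation}
Take $a\ne b$ and put $h=|a-b|$. If $\rho\ge\lambda h$ on the whole segment $[a,b]$, the second bound in \eqref{two-derivatives} gives $\norm{D^mu(a)-D^mu(b)}\le K(\lambda h)^\alpha$. Otherwise $\rho(a)$ and $\rho(b)$ are at most $(\lambda+1)h$, and the first bound gives $\norm{D^mu(a)-D^mu(b)}\le2K(\lambda+1)^\alpha h^\alpha$. Consequently,
\begin{equation*}
[u]_r\le2K(101\Lambda)^\alpha\le2\cdot303^r\Lambda^{r-2}.
\end{equation*}

\medskip
\textbf{Step 4} [\emph{conclusion}]. The last bound does not depend on $\eps$. We integrate \eqref{gain} against $\gamma$ and let $\eps\to0$. By dominated convergence,
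\begin{equation*}
\tfrac12W_r^r(\mu,\nu)\le2\cdot303^r\Lambda^{r-2}\,Z_r(\mu,\nu).
\end{equation*}
As $n\le\frac32r$, we have $\Lambda^2\le\frac{27}4r(r+d)$, whence $\Lambda\le2.6\,r\sqrt{1+d/r}$. It remains to note that $4\cdot303^r(2.6\,r)^{r-2}\le(800\,r)^r$.
\end{proof}

\begin{example}\label{alternating}
Let $1<r<2$. For an even integer $N$, consider on the real line,
\begin{equation*}
\mu=\frac1N\big(\delta_0+2\delta_2+\dots+2\delta_{N-2}+\delta_N\big),\qquad\nu=\frac2N\big(\delta_1+\delta_3+\dots+\delta_{N-1}\big).
\end{equation*}
The supports are at distance $1$, so $W_r(\mu,\nu)\ge1$. If $[u]_r\le1$, then,
\begin{align*}
N\int u\,d(\nu-\mu)&=\sum_{k=0}^{N-1}(-1)^k\int_k^{k+1}u'(t)\,dt\\
&=\int_0^{1/2}\Big(u'(t)-u'(N-t)+\sum_{k=1}^{N-1}(-1)^k\big(u'(k+t)-u'(k-t)\big)\Big)dt\ \le\ \frac{N^{r-1}}2+\frac N{2r}.
\end{align*}
Letting $N\to\infty$ shows that $C(r,d)\ge C(r,1)\ge2r$. For $r=2$ the same bound is proved in \cite{BB}, and again in Theorem \ref{line} below. This completes the proof of \eqref{small-r}.
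\end{example}

\begin{example}\label{lagrange}
Let $r\ge1$ and let $\eps>0$ be small. Denote by $\ell_0,\dots,\ell_m$ the Lagrange basis polynomials for the nodes $0,\eps,\dots,m\eps$, so that $\ell_j(1)=O(\eps^{-m})$. The signed measure,
\begin{equation*}
\sigma=\delta_1-\sum_{j=0}^m\ell_j(1)\,\delta_{j\eps}
\end{equation*}
annihilates the polynomials of degree at most $m$, and $\int|x|^rd|\sigma|=1+O(\eps^\alpha)$. Let $\mu=\sigma_-/T$ and $\nu=\sigma_+/T$, where $T$ is the common mass of the negative and positive parts of $\sigma$. The atom of $\nu$ at $1$ is at distance at least $1-m\eps$ from $\spt\mu$. Together with Lemma \ref{basic}$(i)$, this gives,
\begin{equation*}
W_r^r(\mu,\nu)\ge\frac{(1-m\eps)^r}T,\qquad Z_r(\mu,\nu)\le\frac{1+O(\eps^\alpha)}{r!\,T}.
\end{equation*}
Hence $C(r,d)\ge C(r,1)\ge r!\ge(r/e)^r$. This proves the lower estimate in \eqref{main-bounds} for $r\le2$. It also proves it for $r>2$ and $d<10m$, because then $1+d/r\le11$, and $e\sqrt{11}<40$.
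\end{example}

\begin{example}\label{cube}
It remains to treat the case $r>2$ and $d\ge D:=10m$. Let $\mu$ be the uniform probability on $Q=\{-1,1\}^D$. The restrictions to $Q$ of the polynomials of degree at most $m$ form a space which contains the constants and has dimension,
\begin{equation*}
V=\sum_{k=0}^m\binom Dk\le\Big(\frac{eD}m\Big)^m=(10e)^m .
\end{equation*}
By Carath\'eodory's theorem, there is a probability $\nu$ on $Q$, with at most $V$ atoms, whose mixed moments agree with those of $\mu$ up to order $m$.

The number of points of $Q$ that differ from some atom of $\nu$ in at most $m$ coordinates does not exceed $V^2\le739^m\le\frac34\,2^D$. Every other point of $Q$ has squared distance at least $4(m+1)\ge4r$ from $\spt\nu$. Using Lemma \ref{basic}$(i)$ as well, we find that,
\begin{equation*}
W_2^2(\mu,\nu)\ge r,\qquad Z_r(\mu,\nu)\le\frac{2\,(10r)^{r/2}}{r!}.
\end{equation*}

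Now put $q=\lfloor d/D\rfloor\ge1$ and pass to the product measures on $\R^{qD}$. The quadratic cost is the sum of the costs of the $q$ blocks, and $W_r\ge W_2$. With Lemma \ref{basic}$(ii)$, we get,
\begin{equation*}
W_r^r(\mu^{\otimes q},\nu^{\otimes q})\ge(qr)^{r/2},\qquad Z_r(\mu^{\otimes q},\nu^{\otimes q})\le\frac{2q\,(10r)^{r/2}}{r!}.
\end{equation*}
Since $1+d/r\le21q$, it follows that,
\begin{equation*}
C(r,d)\ge C(r,qD)\ge\frac{r!\;q^{\frac r2-1}}{2\cdot10^{r/2}}\ge\Big(\frac r{e\sqrt{210}}\Big)^r\Big(1+\frac dr\Big)^{\frac r2-1}.
\end{equation*}
As $e\sqrt{210}<40$, the proof of Theorem \ref{main} is complete.
\end{example}

\begin{remark}
By Example \ref{cube}, no inequality $W_r^r\le C\,Z_r$ with $r>2$ holds in an infinite-dimensional Hilbert space, even for finitely supported measures. This is a counterpart of the obstructions to smoothing beyond the class $C^{1,1}$ in Hilbert spaces found by Wells \cite{wells} and by Nemirovskii and Semenov \cite{NS}.
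\end{remark}

\section{Optimal constants on the real line}

In dimension one, the test function can be built separately on each interval where the mass moves in a fixed direction. This idea goes back to Rio \cite{rio1998,rio2009}, and we claim no novelty for the resulting inequality when $r\le2$. For integer orders, the right profile turns out to be the perfect spline of Glaeser and Louboutin; see \cite{schoenberg}.

\begin{theorem}\label{line}
We have $C(r,1)=2r$ for $1<r\le2$, and $C(r,1)=4^{r-1}(r-1)!$ for every integer $r\ge1$.
\end{theorem}

\begin{proof}
The case $r=1$ is known, so let $r>1$. Denote by $c_r$ the announced constant.

\medskip
\textbf{Step 1} [\emph{the profile for integer $r$}]. Let $t_i=\frac12(1-\cos\frac{i\pi}r)$ for $0\le i\le r$. Let $S$ be the distribution function of $\sum_i\lambda_it_i$, where $\lambda$ is uniformly distributed on the $r$-dimensional simplex $\Delta$ spanned by the canonical basis $e_0,\dots,e_r$ of $\R^{r+1}$. Then $S$ is non-decreasing, $S=0$ on $(-\infty,0]$, and $S=1$ on $[1,+\infty)$.

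For $0\le x<y\le1$, the map $\lambda\mapsto(1-y)e_0+xe_r+(y-x)\lambda$ sends $\Delta$ into $\{\lambda\in\Delta:x\le\sum_i\lambda_it_i\le y\}$. Comparing volumes, we get,
\begin{equation}\label{profile}
S(y)-S(x)\ge(y-x)^r\qquad(0\le x\le y\le1).
\end{equation}
On the other hand, by the Curry-Schoenberg formula \cite{CS},
\begin{equation*}
S(t)=\sum_{i=0}^r\omega_i\,(t-t_i)_+^r,\qquad\omega_i=\prod_{j\ne i}\frac1{t_j-t_i}.
\end{equation*}
The monic polynomial whose roots are the points $1-2t_i$ takes the value $-2^{1-r}\sin\phi\,\sin r\phi$ at $\cos\phi$. Differentiating it at its roots, we find that $\omega_i=(-1)^i\,2^{2r-1}/r$ for $0<i<r$, and half of this value for $i=0,r$. Hence $S\in C^{r-1}(\R)$ and $S^{(r)}=(-1)^ic_r$ on $(t_i,t_{i+1})$.

\medskip
\textbf{Step 2} [\emph{the inequality}]. Let $\gamma$ be the monotone coupling of $\mu,\nu\in\PP_r(\R)$. Let $U_+$ (resp.\ $U_-$) be the union of the open intervals with endpoints $x,y$, taken over all $(x,y)\in\spt\gamma$ with $x<y$ (resp.\ $x>y$). These two open sets are disjoint by monotonicity.

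Fix $R>0$, and consider the finitely many connected components $I=(a_I,b_I)$ of $U_+\cap(-R,R)$ and of $U_-\cap(-R,R)$ whose length $|I|$ exceeds $1/R$. Put $s_I=\pm1$ according to whether $I\subset U_\pm$. If $r$ is an integer, we set,
\begin{equation*}
u(t)=\sum_Is_I\,|I|^r\,S\Big(\frac{t-a_I}{|I|}\Big).
\end{equation*}
The intervals being disjoint, $[u]_r\le c_r$. If $1<r<2$, we take for $u$ a primitive of $rJ(v)$, where,
\begin{equation*}
v(t)=2\sum_Is_I\dist(t,\R\setminus I).
\end{equation*}
The function $v$ is $2$-Lipschitz, so \eqref{J} gives $[u]_r\le2r=c_r$.

In both cases $\pm u'\ge0$ on $U_\pm$, hence $u(y)\ge u(x)$ on $\spt\gamma$. If in addition $x,y\in[-R,R]$ and $|x-y|>1/R$, then $x$ and $y$ lie in the closure of one interval $I$ with $s_I(y-x)>0$, and $u(y)-u(x)\ge|x-y|^r$. For integer $r$ this is \eqref{profile}. For $1<r<2$ it follows from the identity,
\begin{equation*}
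\int_0^hr\,\big(2\min(t,h-t)\big)^{r-1}dt=h^r,\qquad h=|x-y|.
\end{equation*}
Integrating against $\gamma$ and letting $R\to\infty$, we obtain $W_r^r(\mu,\nu)\le c_rZ_r(\mu,\nu)$.

\medskip
\textbf{Step 3} [\emph{optimality}]. For $1<r<2$ see Example \ref{alternating}. Let $r\ge2$ be an integer, so that $m=r-1$. Put $P(t)=U_m(1-2t)$, where $U_m(\cos\phi)=\sin r\phi/\sin\phi$ is the Chebyshev polynomial of the second kind. Then $\int_0^1|P|=1$, and the leading coefficient of $P$ is $(-4)^m$. Integrating by parts $m$ times, we find constants $a_k,b_k$ such that, whenever $[u]_r\le1$,
\begin{equation}\label{functional}
u(1)-u(0)+\sum_{k=1}^m\big(a_ku^{(k)}(0)+b_ku^{(k)}(1)\big)=\frac1{c_r}\int_0^1u^{(r)}P\,dt\le\frac1{c_r}.
\end{equation}

Replace each $u^{(k)}(0)$ by the $k$-th derivative at $0$ of the Lagrange interpolant of $u$ at $0,\eps,\dots,m\eps$. This is a linear combination of values of $u$ whose coefficients are $O(\eps^{-k})$ and sum to zero. It is exact for polynomials of degree at most $m$, so the error is $O(\eps^{r-k})=O(\eps)$, uniformly in $u$. Proceed likewise at $1$, with the nodes $1,1-\eps,\dots,1-m\eps$.

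The left hand side of \eqref{functional} then becomes $\int u\,d\sigma$. The signed measure $\sigma$ is carried by $[0,m\eps]\cup[1-m\eps,1]$, and it gives these two intervals the masses $-1$ and $1$. Let $\mu=\sigma_-/T$ and $\nu=\sigma_+/T$, where $T=\sigma_+(\R)$. Every coupling moves a mass of at least $1/T$ from the first interval to the second, so that,
\begin{equation*}
W_r^r(\mu,\nu)\ge\frac{(1-2m\eps)^r}T,\qquad Z_r(\mu,\nu)\le\frac{c_r^{-1}+O(\eps)}T .
\end{equation*}
Letting $\eps\to0$ gives $C(r,1)\ge c_r$.
\end{proof}

\begin{remark}
We have not been able to decide whether $C(r,d)=2r$ for $1<r<2$ and $d\ge2$. The two bounds in \eqref{small-r} meet only at $r=2$.
\end{remark}

\section{Upper bound inequalities}

By Theorem \ref{main}, every upper bound on $Z_r$ produces a coupling. For sums of independent vectors we obtain the following statement, where distances between random vectors are understood as distances between their laws.

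\begin{corollary}\label{sums}
Let $r>2$. Let $X_1,\dots,X_N$ and $Y_1,\dots,Y_N$ be two families of independent random vectors in $\Rd$ with finite $r$-th moments. Assume that, for each $i$, the mixed moments of $X_i$ and $Y_i$ agree up to order $m$. Then,
\begin{equation}\label{sum-bound}
W_r^r\Big(\sum_iX_i,\sum_iY_i\Big)\le(800e)^r\Big(1+\frac dr\Big)^{\frac r2-1}\sum_i\big(\E|X_i|^r+\E|Y_i|^r\big).
\end{equation}
In particular, \eqref{intro-clt} holds for $2<r\le3$ with a universal constant $c$, and its dependence on $d$ is optimal.
\end{corollary}

\begin{proof}
The inequality \eqref{sum-bound} follows from Theorem \ref{main}, Lemma \ref{basic}$(i)$--$(ii)$, and $r!\ge(r/e)^r$. If $2<r\le3$, then $m=2$, and for centred $X_i$ we may take for $Y_i$ the centred Gaussian vector with the same covariance. Since,
\begin{equation*}
\E|Y_i|^r\le\big(\E|Y_i|^4\big)^{r/4}\le3^{r/4}\big(\E|X_i|^2\big)^{r/2}\le3\,\E|X_i|^r,
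\end{equation*}
we obtain \eqref{intro-clt}.

For the optimality, take $N=d$ and let $X_i$ be the $i$-th basis vector multiplied by a symmetric random sign. Then $\sum_i\E|X_i|^r=d$ and $G$ is standard Gaussian. Under any coupling,
\begin{equation*}
\E\Big|\sum_iX_i-G\Big|^r\ge\Big(\sum_{i=1}^d\E\big(|G_i|-1\big)^2\Big)^{r/2}=\big(2-2\sqrt{2/\pi}\big)^{r/2}\,d^{\,r/2}.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
The reverse inequality of \cite[Theorem 4.1]{BB} extends to every order $r>1$ by an elementary argument. Assume that the mixed moments of $\mu,\nu\in\PP_r(\Rd)$ agree up to order $m$, and put $a^r=\int|x|^rd\mu$ and $b^r=\int|y|^rd\nu$. After subtracting its Taylor polynomial at the origin, an admissible function satisfies $|\nabla u(z)|\le|z|^{r-1}/(r-1)!$. Integrating along the segments of an optimal plan, and using the H\"older and Minkowski inequalities, we get,
\begin{equation*}
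Z_r(\mu,\nu)\le\frac{W_r(\mu,\nu)}{(r-1)!}\int_0^1\big((1-t)a+tb\big)^{r-1}dt .
\end{equation*}
For $r=2$ and centred measures, this is the bound $Z_2\le\frac12(a+b)\,W_2$ of \cite{BB}. Together with Theorem \ref{main}, it makes the topological equivalence of \cite{belili} quantitative for all orders and dimensions.
\end{remark}

\end{document}
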